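\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers, comma]{natbib}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{Optimal tie-breaking rules without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel and Goyal showed that in two-player contests with concave payoffs, effort is maximized by awarding ties to the weaker player. We determine how far this result extends when payoffs are not concave and equilibria may be mixed. In ratio-form contests with S-shaped success functions, awarding ties to the weaker player is optimal if and only if the ratio of the values $V_1\geq V_2$ reaches a threshold. Below the threshold, every optimal rule leaves ties to chance. Effort decreases in the stronger player's share of ties for all $V_1>V_2$ exactly when one contest between equals has a pure equilibrium. Awarding ties to the weaker player always secures the fraction $V_1^2/(V_1^2+V_2^2)$ of the optimal effort, and this fraction is best possible for every pair of values. In difference-form contests, we show that concavity of the stronger player's payoff can be dropped when $V_1\geq 2V_2$, and that the constant $2$ is sharp.
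\end{abstract}

\section{Introduction}

A knockout match, an election or a promotion race may fail to separate the contestants, and the organizer must still name a winner. The rule for doing so is usually known in advance, and so it affects how hard the contestants try. \citet{GG} asked which rule induces the most effort from two players with values $V_1\geq V_2$. They found that, when $V_1>V_2$, both efforts decrease in the probability $q$ that a tie goes to the stronger player, so that $q=0$ is optimal. When $V_1=V_2$, the rule has no effect.

Their result rests on assumptions that make payoffs concave (or quasiconcave) and the equilibrium pure. These assumptions require the outcome to be fairly insensitive to effort. For instance, they restrict the contest of \citet{Jia} to $r\leq 1$ and that of \citet{VY} to $rk\leq 1$, where $r$ is the Tullock exponent and $k>1$ governs the frequency of ties. We study the same ratio-form and difference-form environments, but allow increasing returns and mixed equilibria. For ratio-form contests, we replace concavity by an S-shape, which covers both families for all parameter values.

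We make three contributions. First, we find the exact range of the result for these ratio-form contests. The rule $q=0$ is optimal if and only if $V_1/V_2$ is at least a threshold $\beta^*$, or equivalently, if and only if it admits an equilibrium in which the stronger player always exerts positive effort (Theorem \ref{thm:threshold}). The full conclusion of \citet{GG} holds for all values if and only if the contest between equals has a pure equilibrium under $q=0$ (Theorem \ref{thm:monotone}). In the two families, this means $r\leq 1+1/k$ and $rk\leq 2$. Second, we show that no rule induces more than $1+V_2^2/V_1^2$ times the effort induced by $q=0$, and that this factor is sharp (Theorem \ref{thm:bound}). Third, we remove the upper bound on $V_1$ that the earlier result needs in difference-form contests (Theorem \ref{thm:diff}).

The paper belongs to the literature on ties in contests. \citet{Szech} studies tie-breaking in all-pay auctions with bid caps, and \citet{GKR} study all-pay auctions that must be won by a margin. \citet{FKL} find that majority rules with a tie margin are optimal among identity-independent rules in multi-battle contests, in a range where equilibrium is pure. To our knowledge, \citet{GG} remains the strongest result on our question. That leveling the playing field with other instruments need not be optimal is known from \citet{DR} and \citet{FW}.

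We also build on work on mixed equilibria. For Tullock contests, the pure, semi-mixed and all-pay regimes are due to \citet{Nti}, \citet{Wang}, \citet{BKV}, \citet{AD10} and \citet{Ew1}, and \citet{Ew2} uses them to study optimal multiplicative biases. \citet{KL} show that all equilibria of a class of symmetric ratio-form contests have the same expected efforts, and construct semi-mixed equilibria from concave majorants. We use these ideas, along with the device of moving probability to zero effort \citep{AD10}, arguments at the lowest equilibrium effort \citep{Ew1}, and equivalence to a zero-sum game \citep{MV}. Theorems \ref{thm:eq} and \ref{thm:eqdiff} adapt these tools to our setting. What is new is the comparison across tie-breaking rules. Under an interior rule, the probability of winning need not be S-shaped, and we have to bound effort without knowing the equilibrium.

Section 2 sets out the model. Sections 3 and 4 treat ratio-form and difference-form contests. Section 5 discusses decisive contests and the role of the S-shape, and Section 6 concludes. All proofs are in the appendix.

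\section{Model}

We use the model of \citet{GG}. Two risk-neutral players with values $V_1\geq V_2>0$ simultaneously choose efforts $x_1,x_2\geq0$. The outcome depends on a number $\theta$, which is either the ratio or the difference of the efforts. Player 1 wins outright with probability $p(\theta)$, and there is a tie with probability $p_0(\theta)$. A \emph{tie-breaking rule} $q\in[0,1]$ gives a tie to player 1 with probability $q$. Player 1 thus gets the prize with probability $z_q(\theta)=p(\theta)+qp_0(\theta)$, and the payoffs are
$$\Pi_1=V_1z_q(\theta)-c(x_1),\qquad \Pi_2=V_2(1-z_q(\theta))-c(x_2).$$

An \emph{equilibrium} is a Nash equilibrium in possibly mixed strategies, written as independent random efforts $(X_1,X_2)$. We will see that expected efforts do not depend on which equilibrium is played. A rule is \emph{optimal} if it maximizes
$$R(q)=\E X_1+\E X_2 .$$
We write $\beta=V_1/V_2$ and $x^+=\max\{x,0\}$.

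\section{Ratio-form contest success functions}

Here $c(x)=x$ and $\theta=x_1/x_2\in[0,\infty]$, with $0/0=1$. The function $p$ is continuous and nondecreasing on $[0,\infty]$ and continuously differentiable on $(0,\infty)$, with $p(0)=0$ and $p(\infty)=1$. Player 2 wins outright with probability $p(1/\theta)$, so $p_0(\theta)=1-p(\theta)-p(1/\theta)\geq0$. Hence
$$z_0(\theta)=p(\theta),\quad z_1(\theta)=1-p(1/\theta),\quad z_q=(1-q)z_0+qz_1,\quad 1-z_q(\theta)=z_{1-q}(1/\theta).$$

\begin{assumption}\label{ass:S}
For $j\in\{0,1\}$, there is $b_j\geq0$ such that $z_j$ is convex on $[0,b_j]$ and concave on $[b_j,\infty)$.
\end{assumption}

Thus the chances of winning outright, and of not losing outright, may show increasing returns to effort before they show decreasing returns. The concavity assumption of \citet{GG} is contained in the case $b_0=b_1=0$. Assumption \ref{ass:S} also holds whenever the noise density $g(t)=e^tp'(e^t)$ is log-concave, since $z_0'(e^t)=g(t)e^{-t}$ and $z_1'(e^t)=g(-t)e^{-t}$ are then single-peaked. We keep their assumption on ties, in the strict form used in their proof.

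\begin{assumption}\label{ass:tie}
$p_0'(\theta)<0$ for all $\theta>1$.
\end{assumption}

It follows that $p_0'>0$ on $(0,1)$, that $p_0'(1)=0$, and that $p_0>0$ on $(0,\infty)$. We begin with a description of equilibrium that needs neither assumption.

\begin{theorem}\label{thm:eq}
Every ratio-form contest has an equilibrium. There are numbers $w_q(\beta)$ and $e_q(\beta)>0$, continuous in $q$, such that in every equilibrium player 1 gets the prize with probability $w_q(\beta)$ and $\E X_i=V_ie_q(\beta)$ for $i=1,2$.
\end{theorem}

So an optimal rule exists, and every comparison of $R(q)=(V_1+V_2)e_q(\beta)$ across rules also holds for each player's expected effort.

Under Assumption \ref{ass:S}, let $a_j=0$ if $z_j$ is concave, and otherwise let $a_j$ be the smallest maximizer of $z_j(\theta)/\theta$ over $\theta>0$. Define
$$\beta^*=\begin{cases}a_0&\text{if }a_0a_1\leq1,\\ \text{the unique }\beta>0\text{ with }w_0(\beta)=\frac12&\text{if }a_0a_1>1.\end{cases}$$
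Lemmas \ref{lem:tangent} and \ref{lem:zero} in the appendix show that these numbers are well defined. They also show that $\beta<\beta^*$ exactly when, under $q=0$, player 1 exerts zero effort with positive probability in every equilibrium.

\begin{theorem}\label{thm:threshold}
In a ratio-form contest satisfying Assumptions \ref{ass:S} and \ref{ass:tie}, the rule $q=0$ is optimal if and only if $V_1/V_2\geq\beta^*$. Moreover:
\begin{itemize}
\item If $V_1/V_2\geq\beta^*$ and $V_1>V_2$, then $R(q)<R(0)$ for every $q>0$.
\item If $V_1/V_2<\beta^*$, then $R(q)>R(0)\geq R(1)$ for all small $q>0$, so every optimal rule lies in $(0,1)$.
\end{itemize}
\end{theorem}

Below the threshold, losing all ties is such a handicap that the stronger player earns nothing and sometimes stays out. A small share of the ties raises his chance of winning, and to first order he spends the whole gain on effort. Above the threshold there are two cases. If the weaker player earns nothing under $q=0$, she already spends all her expected winnings, and any other rule lowers those winnings. Otherwise $q=0$ has a pure equilibrium. We then bound effort under any other rule by combining two deviations: player 1 plays his mean effort, and player 2 caps her effort at its mean.

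The next result says exactly when the comparative statics of \citet{GG} hold for all values.

\begin{theorem}\label{thm:monotone}
Let $p$ satisfy Assumptions \ref{ass:S} and \ref{ass:tie}. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $R$ is strictly decreasing in $q$ whenever $V_1>V_2$.
\item $R$ is independent of $q$ whenever $V_1=V_2$.
\item The contest with $V_1=V_2$ and $q=0$ has a pure equilibrium.
\item $a_0\leq1$.
\end{enumerate}
Unless $p$ is linear on $[0,1]$, they are also equivalent to $p'(1)\leq p(1)$.
\end{theorem}

Concave contests have $a_0=0$, so the theorem contains the ratio-form result of \citet{GG}. Condition (c) concerns a single contest between equals, while the contests in (a) may have no pure equilibrium.

When $q=0$ is not optimal, we can say exactly how much it can lose.

\begin{theorem}\label{thm:bound}
In a ratio-form contest satisfying Assumptions \ref{ass:S} and \ref{ass:tie},
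$$R(0)\geq\frac{V_1^2}{V_1^2+V_2^2}\,\max_{q\in[0,1]}R(q).$$
For every $V_1>V_2$, equality holds in some such contest. For $V_1=V_2$, the constant $\frac12$ cannot be increased.
\end{theorem}

A designer who knows only which player is weaker can therefore secure half of the optimal effort, and $80\%$ of it if $V_1\geq 2V_2$. In the proof, both players deviate to scaled copies of the strategy that player 2 uses under $q=0$.

We now apply these results to the two generalized Tullock contests. The first is that of \citet{VY}, for which \citet{GG} require $rk\leq1$.

\begin{lemma}\label{lem:VY}
Let $p(\theta)=\theta^{rk}/(1+\theta^r)^k$ with $r>0$ and $k>1$. Assumptions \ref{ass:S} and \ref{ass:tie} hold, and the conditions of Theorem \ref{thm:monotone} hold if and only if $rk\leq2$. Suppose $rk>2$ and $(1-\frac1{rk})^k<\frac12$, where the latter is automatic if $r\leq1/\ln2$. Then $q=0$ is optimal if and only if $(V_1/V_2)^r\geq rk-1$.
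\end{lemma}

The second is that of \citet{Jia}, for which they require $r\leq1$.

\begin{lemma}\label{lem:Jia}
Let $p(\theta)=\theta^r/(\theta^r+k)$ with $r>0$ and $k>1$. Assumptions \ref{ass:S} and \ref{ass:tie} hold, and the conditions of Theorem \ref{thm:monotone} hold if and only if $r\leq1+1/k$. For all $r$ and $k$, the rule $q=0$ is optimal if and only if
$$(V_1/V_2)^r\geq k\min\{r-1,1\}.$$
\end{lemma}

\section{Difference-form contest success functions}

Now $c(x)=x^2/2$ and $\theta=x_1-x_2$. The function $p:\mathbb R\to[0,1]$ is differentiable, and $p_0(\theta)=1-p(\theta)-p(-\theta)\geq0$.

\begin{assumption}\label{ass:diff}
$p'>0$, and $|p'(s)-p'(t)|\leq|s-t|/V_2$ for all $s,t$.
\end{assumption}

\begin{assumption}\label{ass:tie2}
$p_0'(\theta)<0$ for all $\theta>0$.
\end{assumption}

\citet{GG} assume $|p''|\leq1/V_1$, which bounds the larger value. Assumption \ref{ass:diff} bounds only the smaller value, so the stronger player may have to randomize.

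\begin{theorem}\label{thm:eqdiff}
A difference-form contest satisfying Assumption \ref{ass:diff} has an equilibrium in which player 2 uses a pure strategy. There is $e_q>0$, continuous in $q$, such that $\E X_i=V_ie_q$ for $i=1,2$ in every equilibrium.
\end{theorem}

\begin{theorem}\label{thm:diff}
In a difference-form contest satisfying Assumptions \ref{ass:diff} and \ref{ass:tie2}, $R$ is constant if $V_1=V_2$. If $V_1>V_2$, then $R$ is strictly decreasing in $q$ under either of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $V_1\geq2V_2$;
\item $p(\theta)\leq p(0)+p'(0)\theta+\theta^2/(2V_1)$ for all $\theta$.
\end{enumerate}
Whenever $V_2<V_1<2V_2$, there is a contest satisfying both assumptions in which $q=0$ is not optimal.
\end{theorem}

The bound $|p''|\leq1/V_1$ implies (ii), so the theorem contains the difference-form result of \citet{GG}. The proof is a revealed-preference argument. A larger share of the ties can encourage the stronger player only if his low effort is less likely to produce a tie than his high effort. He cannot trail by more than his opponent's effort, and when $V_1\geq2V_2$ his expected lead is at least that large.

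\section{Discussion}

We return to ratio-form contests. We first find the optimal interior rule when the outcome is very sensitive to effort, and then ask whether the S-shape is needed.

\subsection{Decisive contests}

Theorem \ref{thm:monotone} concerns contests in which $p'(1)$ is small. When it is large, the designer should bring the two chances of winning as close together as possible.

\begin{lemma}\label{lem:decisive}
Suppose Assumptions \ref{ass:S} and \ref{ass:tie} hold and $p'(1)\geq1-p(1)$. Then $e_q=\min\{w_q,1-w_q\}$ for all $q$. If $\beta<\beta^*$, the unique optimal rule is the $q^*\in(0,\frac12]$ with $w_{q^*}=\frac12$, and $R(q^*)=(V_1+V_2)/2$. If $V_1=V_2$, the unique optimal rule is $q=\frac12$.
\end{lemma}

The condition reads $r\geq k+1$ in Lemma \ref{lem:Jia} and $rk\geq2^{k+1}-2$ in Lemma \ref{lem:VY}. \citet{GG} also compare tossing a fair coin after a tie with tossing it publicly before the contest, and find the two equivalent in concave ratio-form contests. In a decisive contest between equals, tossing it afterwards is strictly better.

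\subsection{Contests that are not S-shaped}

By Theorem \ref{thm:threshold}, giving all ties to the stronger player never beats giving them all to the weaker one. Without Assumption \ref{ass:S}, even this fails, and so does the bound in Theorem \ref{thm:bound}.

\begin{lemma}\label{lem:counter}
For every sufficiently large $V_1/V_2$, there is a ratio-form contest satisfying Assumption \ref{ass:tie} in which $R(1)>1.3\,R(0)$.
\end{lemma}

\section{Conclusion}

In S-shaped ratio-form contests, awarding ties to the weaker player is optimal exactly when it keeps the stronger player active. It always yields at least the fraction $V_1^2/(V_1^2+V_2^2)$ of the optimal effort. In difference-form contests with a concave payoff for the weaker player, it is optimal whenever $V_1\geq 2V_2$, however large $V_1$ is.

Some questions remain open. For $p(1)<p'(1)<1-p(1)$, we do not locate the optimal interior rule below the threshold. Above the threshold in that range, we prove that $q=0$ is optimal but not that effort is monotone in $q$. We also do not treat difference-form contests in which neither payoff is concave.

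\appendix

\section{Proofs for Section 3 (Ratio-form contest success functions)}

In the proofs we allow any $\beta>0$. Exchanging the players turns $(q,\beta)$ into $(1-q,1/\beta)$. We use the theorem of \citet{Gl} that a game with compact metric action sets and continuous payoffs has a mixed equilibrium. Distinct random variables inside an expectation are independent unless one is defined from the other.

\begin{proof}[Proof of Theorem \ref{thm:eq}]
We prove the result with $z_q$ replaced by any continuous nondecreasing $z:[0,\infty]\to[0,1]$ with $z(0)=0$ and $z(\infty)=1$. Divide player $i$'s payoff by $V_i$.

\emph{Step 1: existence and limits.} Efforts above $M=\max\{V_1,V_2\}$ are worse than zero effort. Let $z^n\to z$ uniformly and $0\leq\varepsilon_n\to0$. Take an equilibrium of each contest $z^n$ with efforts restricted to $[\varepsilon_n,M]$. Along a subsequence, the strategies converge in distribution to some $(X_1,X_2)$ and the payoffs converge to some $(u_1,u_2)$.

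The payoff from an effort $x\in(0,M]$ is continuous in the opponent's effort, so it is at most $u_i$ against $X_{-i}$. By monotonicity of $z$, zero effort earns no more than the limit as $x\downarrow0$. The payoffs at $(X_1,X_2)$ sum to $1-\E X_1/V_1-\E X_2/V_2=u_1+u_2$. So they equal $u_1$ and $u_2$, and $(X_1,X_2)$ is an equilibrium. Taking $\varepsilon_n>0$ gives existence, and taking $\varepsilon_n=0$ shows that limits of equilibria are equilibria.

In equilibrium at most one player has an atom at zero. Otherwise, a player who does not get the whole prize at $(0,0)$ would gain from a small effort. Hence a player with an atom at zero earns zero.

\emph{Step 2: normalization.} Fix an equilibrium and let $w=\E z(X_1/X_2)$. The deviations $\alpha X_1$ and $X_2/\alpha$ give, for all $\alpha>0$,
$$w+(1-1/\alpha)\E X_2/V_2\leq\E z(\alpha X_1/X_2)\leq w+(\alpha-1)\E X_1/V_1.$$
Letting $\alpha\to1$ from both sides shows that $\E X_1/V_1=\E X_2/V_2$. Call this number $e$. It is positive by Step 1. The \emph{normalized efforts} $Y_i=X_i/(eV_i)$ have mean one, and the equilibrium conditions say that for all $y>0$,
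\begin{align}
\E z(\beta y/Y_2)&\leq w+e(y-1),\label{eq:1}\\
\E z(\beta Y_1/y)&\geq w-e(y-1).\label{eq:2}
\end{align}
By monotonicity, both extend to $y=0$ whatever value in $[0,\infty]$ is given to $0/0$. We may therefore substitute a nonnegative random variable for $y$ and take expectations.

Conversely, suppose mean-one $Y_1,Y_2\geq0$ and numbers $w,e$ satisfy \eqref{eq:1}--\eqref{eq:2}. Then $\E z(\beta Y_1/Y_2)=w$. Also $e>0$, since otherwise $y\to\infty$ gives both $w\geq1$ and $w\leq0$. So $X_i=eV_iY_i$ is an equilibrium. The equilibrium payoffs are
\begin{equation}\label{eq:rents}
u_1=w-e\geq\Pr(Y_2=0),\qquad u_2=1-w-e\geq\Pr(Y_1=0),
\end{equation}
where the inequalities come from $y\downarrow0$.

\emph{Step 3: uniqueness and continuity.} Let $(\tilde Y_1,\tilde Y_2,\tilde w,\tilde e)$ be an equilibrium for another function $\tilde z$ and the same $\beta$, and let $\delta=\sup|z-\tilde z|$. By \eqref{eq:2} for $\tilde z$ and \eqref{eq:1} for $z$,
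$$\tilde w-\tilde e(1/\alpha-1)\leq\E\tilde z(\beta\alpha\tilde Y_1/Y_2)\leq w+e(\alpha-1)+\delta.$$
Take $\alpha=\sqrt{\tilde e/e}$, and then exchange the two contests. This gives
\begin{equation}\label{eq:stable}
|w-\tilde w|+\big(\sqrt e-\sqrt{\tilde e}\big)^2\leq\sup|z-\tilde z|,
\end{equation}
which proves both claims.
\end{proof}

We record two more consequences of \eqref{eq:1}--\eqref{eq:2}. Let $(Y_1,Y_2)$ be a normalized equilibrium at $(q,\beta)$. If $\tilde Y_1$ belongs to one at $(q,\alpha\beta)$, then
\begin{equation}\label{eq:slope}
w_q(\alpha\beta)\leq\E z_q(\alpha\beta\tilde Y_1/Y_2)\leq w_q(\beta)+(\alpha-1)e_q(\beta)\qquad\text{for all }\alpha>0.
\end{equation}
Since $0<e_q\leq\frac12$, it follows that $w_q$ is continuous and strictly increasing in $\beta$. By Markov's inequality, $w_q(\beta)\leq\E z_q(\beta Y_1)\leq z_q(\sqrt\beta)+\sqrt\beta$. So $w_q\to0$ as $\beta\to0$, and by symmetry $w_q\to1$ as $\beta\to\infty$.

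If instead $\tilde Y_2$ belongs to an equilibrium at $(q',\beta)$ with $q'>q$, then under Assumption \ref{ass:tie},
\begin{equation}\label{eq:wq}
w_{q'}(\beta)\geq\E z_{q'}(\beta Y_1/\tilde Y_2)\geq w_q(\beta)+(q'-q)\E p_0(\beta Y_1/\tilde Y_2)>w_q(\beta).
\end{equation}
By symmetry $w_{1/2}(1)=\frac12$, so in particular $w_0(1)<\frac12$.

Say that a function is \emph{supported} at $\theta>0$ if its tangent at $\theta$ lies weakly above it on $[0,\infty)$. If $z_0$ and $z_1$ are supported at $\theta$, then so is every $z_q$. By \eqref{eq:1}--\eqref{eq:2}, a pure equilibrium ($Y_1=Y_2=1$) exists if and only if $z_q$ is supported at $\beta$ and $z_{1-q}$ is supported at $1/\beta$. In that case $w_q=z_q(\beta)$ and $e_q=\beta z_q'(\beta)$.

\begin{lemma}\label{lem:tangent}
Under Assumptions \ref{ass:S} and \ref{ass:tie}, the following hold for $j\in\{0,1\}$.
\begin{enumerate}[label=(\roman*)]
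\item $a_j$ is well defined, $z_j$ is concave on $[a_j,\infty)$, and $z_j(\theta)/\theta$ is nondecreasing on $(0,a_j]$.
\item $z_j$ is supported at $\theta$ if and only if $\theta\geq a_j$.
\item If $a_0\leq1$, then $a_1\leq1$.
\item Unless $p$ is linear on $[0,1]$, $a_0\leq1$ if and only if $p'(1)\leq p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_j(\theta)=z_j(\theta)-\theta z_j'(\theta)$ be the intercept of the tangent. It is nonpositive on $(0,b_j]$ and nondecreasing afterwards, and $(z_j(\theta)/\theta)'=-\ell_j(\theta)/\theta^2$.

Parts (i) and (ii) are clear if $z_j$ is concave. Otherwise $b_j>0$ and $z_j$ is not linear on $[0,b_j]$, so $z_j(\theta)/\theta<z_j(b_j)/b_j$ for $\theta<b_j$. As the ratio vanishes at infinity, it has a smallest maximizer $a_j\geq b_j$. Then $\ell_j(a_j)=0$, so $\ell_j\leq0$ on $(0,a_j]$. This proves (i). Replacing $z_j$ on $[0,a_j]$ by its chord gives a differentiable concave majorant, so $z_j$ is supported at each $\theta\geq a_j$. If it were supported at some $\theta<a_j$, that tangent would have a nonnegative intercept. This would give $z_j(a_j)/a_j\leq z_j(\theta)/\theta$, contradicting the definition of $a_j$.

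For (iii), $p_0$ is maximized at $1$, so $z_1=z_0+p_0$ is supported at $1$ whenever $z_0$ is.

For (iv), $a_0\leq1$ gives $\ell_0(1)\geq0$ by (ii). Suppose $a_0>1$ and $\ell_0(1)\geq0$, so that $\ell_0(1)=0$. If $b_0\leq1$, then $\ell_0=0$ on $[1,a_0]$, contradicting the definition of $a_0$. So $p$ is convex on $[0,1]$, and $\ell_0(1)=0$ makes it linear there.
\end{proof}

\begin{lemma}\label{lem:zero}
Let Assumptions \ref{ass:S} and \ref{ass:tie} hold, and let $q=0$.
\begin{enumerate}[label=(\roman*)]
\item There is $\lambda>0$ such that for $0<\beta\leq\beta^*$, we have $w_0(\beta)=e_0(\beta)=\lambda\beta$, and every equilibrium has $\Pr(Y_1>0)\leq\beta/\beta^*$.
\item If $\beta\geq\beta^*$, then either $u_2=0$, or else $\beta\geq a_0$, $1/\beta\geq a_1$ and there is a pure equilibrium. In both cases some equilibrium has $\Pr(Y_1>0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $u_1=0$ at $\beta$, and let $0<\alpha<1$. Replace $Y_1$ by a variable that equals $Y_1/\alpha$ with probability $\alpha$ and $0$ otherwise. Then \eqref{eq:1}--\eqref{eq:2} hold at $\alpha\beta$ with $(\alpha w,\alpha e)$. So at all smaller ratios, $u_1=0$ and $e_0$ is proportional to the ratio. Symmetrically, if $u_2=0$ at $\beta$, then $u_2=0$ at all larger ratios. Also, $u_2=0$ implies $\Pr(Y_1>0)=1$ by \eqref{eq:rents}.

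\emph{Case $a_0a_1\leq1$.} There is a pure equilibrium whenever $\beta\geq a_0$ and $1/\beta\geq a_1$. If $a_1>0$, it has $u_2=\ell_1(a_1)=0$ at $\beta=1/a_1$. This gives (ii). If $a_0>0$, it has $u_1=\ell_0(a_0)=0$ at $\beta=a_0$. So $w_0=e_0=\lambda\beta$ for $\beta\leq a_0$, where $\lambda=p(a_0)/a_0$. For such $\beta$, \eqref{eq:2} gives $\E p(\beta Y_1)\geq\E[\lambda\beta Y_1]$ in every equilibrium. But $p(\theta)\leq\lambda\theta$, with strict inequality on $(0,a_0)$. Hence $\beta Y_1\in\{0\}\cup[a_0,\infty)$ almost surely, and $\Pr(Y_1>0)\leq\beta/a_0$.

\emph{Case $a_0a_1>1$.} We claim that $u_2\leq\Pr(Y_1=0)$ in every equilibrium. The payoffs from a normalized effort $y>0$ are
$$U_1(y)=y(\Psi(y)-e),\qquad U_2(y)=\Pr(Y_1=0)+y(\Phi(y)-e),$$
where
$$\Psi(y)=\frac{\E z_0(\beta y/Y_2)}y,\qquad\Phi(y)=\frac{\E\big[z_1(y/(\beta Y_1))\mathbf 1_{\{Y_1>0\}}\big]}y.$$
Let $m$ be the lowest point of the support of $Y_2$. If $m=0$, then either $Y_2$ has an atom at zero and $u_2=0$, or $u_2=\lim_{y\downarrow0}U_2(y)=\Pr(Y_1=0)$.

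Suppose $m>0$, and let $\bar y=a_0m/\beta$. For $0<y<\bar y$, Lemma \ref{lem:tangent}(i) gives $z_0(\beta y/Y_2)/y\leq z_0(\beta\bar y/Y_2)/\bar y$. The inequality is strict when $Y_2$ is near $m$, because $a_0$ is the smallest maximizer. So $\Psi(y)<\Psi(\bar y)$. A best reply $y$ has $\Psi(y)\geq e$, and $\bar y$ would then be strictly better. Hence $Y_1\in\{0\}\cup[\bar y,\infty)$ almost surely. By Lemma \ref{lem:tangent}(i) for $z_1$, the function $\Phi$ is therefore nondecreasing on $(0,a_0a_1m]$. If $\Phi(m)>e$, then $U_2(a_0a_1m)>U_2(m)=u_2$, which is impossible. So $\Phi(m)\leq e$, and the claim follows.

The same argument gives $u_1\leq\Pr(Y_2=0)$. At most one player has an atom at zero, so $\min\{u_1,u_2\}=0$ and $e_0=\min\{w_0,1-w_0\}$. Since $w_0$ increases continuously and strictly from $0$ to $1$, the threshold $\beta^*$ is well defined, and $u_2=0$ for $\beta\geq\beta^*$. For $\beta\leq\beta^*$ we get $w_0=e_0=\beta/(2\beta^*)$, and so $\Pr(Y_1=0)\geq u_2=1-\beta/\beta^*$.
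\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
\emph{Part 1: $\beta\geq\max\{1,\beta^*\}$.} Fix $q>0$. If $u_2=0$ under the rule $0$, then \eqref{eq:rents} and \eqref{eq:wq} give
$$e_q\leq1-w_q<1-w_0=e_0.$$
Otherwise, by Lemma \ref{lem:zero}, we have $\beta\geq a_0$, $1/\beta\geq a_1$ and $e_0=\beta p'(\beta)$. If $\beta=1$, then every rule has a pure equilibrium and $e_q=z_q'(1)=e_0$. So let $\beta>1$. We first show that
\begin{equation}\label{eq:deriv}
\theta^2z_q'(\theta)<\beta e_0\qquad\text{for }\theta\in(0,\beta],\ \theta\neq1.
\end{equation}
Since $z_1$ is concave on $[1/\beta,\infty)$, for $\theta\leq\beta$ we have
$$\theta^2p'(\theta)=z_1'(1/\theta)\leq z_1'(1/\beta)=\beta e_0.$$
It thus suffices to prove \eqref{eq:deriv} for $q=1$. For $1<\theta\leq\beta$, it follows from $z_1'(\theta)<p'(\theta)$. For $\theta<1$, put $\tau=1/\theta$. The last display and the concavity of $p$ on $[\beta,\infty)$ give
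$$\theta^2z_1'(\theta)=p'(\tau)\leq\frac{\beta e_0}{\min\{\tau,\beta\}^2}<\beta e_0.$$

Now take any normalized equilibrium $(Y_1,Y_2)$ under $q$. As $\beta\geq\max\{a_0,a_1\}$, the function $z_q$ is supported at every $\theta\geq\beta$. Since $\E Y_1=1$, this and \eqref{eq:2} give
\begin{equation}\label{eq:cap}
w_q+e_q(1-y)\leq\E z_q(\beta Y_1/y)\leq z_q(\beta/y)\qquad\text{for }y\in[0,1].
\end{equation}
Also, \eqref{eq:1} at $y=1$ gives $w_q\geq\E z_q(\beta/Y_2)$.

If $Y_2=1$ almost surely, then $e_q(1-y)\leq z_q(\beta/y)-z_q(\beta)$, and letting $y\uparrow1$ gives $e_q\leq\beta z_q'(\beta)<e_0$. Otherwise, put $y=\min\{Y_2,1\}$ in \eqref{eq:cap} and use $\E(1-Y_2)^+=\E(Y_2-1)^+>0$. We get
$$e_q\,\E(Y_2-1)^+\leq\E\big[(z_q(\beta)-z_q(\beta/Y_2))\mathbf 1_{\{Y_2>1\}}\big]<e_0\,\E(Y_2-1)^+.$$
The last step holds because, by \eqref{eq:deriv}, the derivative of $y\mapsto-z_q(\beta/y)$ is less than $e_0$ for almost all $y>1$. Hence $e_q<e_0$.

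\emph{Part 2: $1\leq\beta<\beta^*$.} By symmetry and Lemma \ref{lem:zero}, $e_1(\beta)=e_0(1/\beta)=\lambda/\beta\leq e_0(\beta)$. It remains to show that every sequence $q\downarrow0$ has a subsequence along which eventually $e_q(\beta)>\lambda\beta$.

Let $Y^q$ be a normalized equilibrium strategy of player 1 at $(q,\beta)$, and $Z^q$ one of player 2 at $(q,\beta^*)$. By the proof of Theorem \ref{thm:eq}, along a subsequence they converge in distribution to equilibrium strategies $Y$ at $(0,\beta)$ and $Z$ at $(0,\beta^*)$. Inequality \eqref{eq:1} at $(0,\beta^*)$ reads
\begin{equation}\label{eq:deter}
\E p(\theta/Z)\leq\lambda\theta\qquad\text{for all }\theta>0.
\end{equation}
In particular $Z>0$ almost surely. Thus $D=\E p_0(\beta Y/Z)$ is positive, and both $\E p_0(\beta Y^q/Z)$ and $\E p_0(\beta Y/Z^q)$ tend to $D$. In the rest of this proof we set $0/0=0$, which \eqref{eq:1}--\eqref{eq:2} permit. By \eqref{eq:2} at $(q,\beta)$ and \eqref{eq:deter},
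$$w_q(\beta)\leq\E z_q(\beta Y^q/Z)\leq\lambda\beta+qD+o(q).$$

Let $\alpha=\beta^*/\beta>1$. Lemma \ref{lem:zero} gives $\Pr(Y>0)\leq1/\alpha$. So there is a variable $Y'$ whose law on $(0,\infty)$ is $\alpha$ times that of $Y$, with its remaining mass at zero. Its mean is $\alpha$. Apply \eqref{eq:1} at $(q,\beta^*)$ with $y=Y'/\alpha$, and then \eqref{eq:2} at $(0,\beta)$ with $y=Z^q$:
$$w_q(\beta^*)\geq\E z_q(\beta Y'/Z^q)=\alpha\,\E z_q(\beta Y/Z^q)\geq\alpha(\lambda\beta+qD)+o(q).$$
Finally, by \eqref{eq:slope},
$$e_q(\beta)\geq\frac{w_q(\beta^*)-w_q(\beta)}{\alpha-1}\geq\lambda\beta+qD+o(q),$$
which exceeds $\lambda\beta$ for small $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
The equivalence of (c) and (d), and the last sentence, follow from Lemma \ref{lem:tangent}. If $a_0>1$, then $\beta^*>1$, because either $\beta^*=a_0$ or $w_0(\beta^*)=\frac12>w_0(1)$. Theorem \ref{thm:threshold} then shows that (a) and (b) both fail.

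Suppose $a_0\leq1$. By Lemma \ref{lem:tangent}, every $z_q$ is supported at every $\theta\geq1$. For $\beta=1$ there is thus a pure equilibrium with $e_q=p'(1)$, which proves (b).

For (a), let $\beta>1$ and $f=z_{1-q}$. Let $L$ be a supporting line at $1/\beta$ of the least concave majorant of $f$ on $[0,1]$, and let $s$ be its slope. There is a random $T\in[0,1]$ with at most two values such that $\E T=1/\beta$ and $f(T)=L(T)$. The tangent to $f$ at $1$ is weakly above $L$ at $1/\beta$ and weakly below $L$ at $1$. So $L\geq f$ on $[1,\infty)$ as well. Hence $f'(T)=s$ whenever $T>0$.

Set $Y_1=1$, $Y_2=\beta T$, $w=1-L(1/\beta)$ and $e=s/\beta$. Inequality \eqref{eq:2} is the statement $f(y/\beta)\leq L(y/\beta)$. When $T>0$, the function $z_q$ is supported at $1/T\geq1$ and $z_q'(1/T)=T^2s$, so
$$z_q(y/T)\leq1-f(T)+(y-1)sT.$$
This also holds when $T=0$, and taking expectations gives \eqref{eq:1}. Therefore $e_q=s/\beta$.

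Let $q'>q$, with corresponding objects $\tilde f,\tilde s,\tilde T$. The difference $f-\tilde f=(q'-q)p_0$ has positive derivative on $(0,1)$. Choose a value $t\leq1/\beta$ of $T$ and a value $\tilde t\geq1/\beta$ of $\tilde T$. If $t<\tilde t$, then
$$s(\tilde t-t)\geq f(\tilde t)-f(t)>\tilde f(\tilde t)-\tilde f(t)\geq\tilde s(\tilde t-t).$$
If $t=\tilde t$, then $s=f'(1/\beta)>\tilde f'(1/\beta)=\tilde s$. In both cases $e_q>e_{q'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Theorem \ref{thm:threshold}, we may assume $\beta<\beta^*$ and consider only $0<q<1$. Then $e_0=\lambda\beta$, and there is a positive mean-one $Z$ satisfying \eqref{eq:deter}. Note that
$$q-qp(1/\theta)\leq z_q(\theta)\leq q+(1-q)p(\theta).$$
In an equilibrium under $q$, put $y=(1-q)Z$ in \eqref{eq:2} and $y=qZ$ in \eqref{eq:1}. By \eqref{eq:deter},
\begin{align*}
w_q+qe_q&\leq q+(1-q)\,\E p\Big(\frac{\beta Y_1}{(1-q)Z}\Big)\leq q+\lambda\beta,\\
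w_q-(1-q)e_q&\geq q-q\,\E p\Big(\frac{Y_2}{\beta qZ}\Big)\geq q-\lambda/\beta.
\end{align*}
Subtracting gives $e_q\leq\lambda(\beta+1/\beta)=(1+\beta^{-2})e_0$, which is the bound.

For sharpness, fix $\gamma>1$, put $A=\gamma+1/\gamma$, and let
$$p(\theta)=\begin{cases}0&\text{if }\theta\leq1/\gamma,\\[2pt] \dfrac{\gamma\theta+1/(\gamma\theta)-2}{2(\gamma^2-1)}&\text{if }1/\gamma\leq\theta\leq\gamma,\\[8pt] 1-A/(2\theta)&\text{if }\theta\geq\gamma.\end{cases}$$
This function is continuously differentiable, convex up to $\gamma$ and concave afterwards. Since $\theta^2p'(\theta)$ is nondecreasing, $z_1$ is concave. So Assumption \ref{ass:S} holds, and $a_1=0$. The function $\theta p'(\theta)$ is zero up to $1/\gamma$, strictly increasing on $[1/\gamma,\gamma]$, and positive afterwards. It is therefore larger at $\theta$ than at $1/\theta$ for all $\theta>1$, which is Assumption \ref{ass:tie}.

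The ratio $p(\theta)/\theta$ is maximized at $A$. So $\beta^*=A$, and $e_0(\beta)=\beta/(2A)$ for $\beta\leq A$. For $q=1/(1+\gamma^2)$, substitution on each of the three intervals gives
$$z_q(\theta)=\frac\theta{2\gamma}\ \text{ for }\theta\leq\gamma,\qquad z_q(\theta)=1-\frac\gamma{2\theta}\ \text{ for }\theta\geq\gamma.$$
This is a biased version of the serial contest of \citet{AD07}. Both $z_q$ and $z_{1-q}$ are concave, so $e_q(\beta)=\beta/(2\gamma)$ for $\beta\leq\gamma$. Thus $e_q/e_0=1+\gamma^{-2}$ for $1\leq\beta\leq\gamma$. Take $\gamma=\beta$ if $\beta>1$, and let $\gamma\downarrow1$ if $\beta=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:VY}]
Let $\sigma(t)=e^t/(1+e^t)$. Both $\sigma$ and $1-\sigma$ are log-concave, and hence so is $g(t)=rk\,\sigma(rt)^k(1-\sigma(rt))$. This gives Assumption \ref{ass:S}. Assumption \ref{ass:tie} says that $g(t)>g(-t)$ for $t>0$, and here $g(t)/g(-t)=e^{r(k-1)t}$.

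Since $\theta p'(\theta)/p(\theta)=rk/(1+\theta^r)$, we have $a_0^r=(rk-1)^+$. So $a_0\leq1$ if and only if $rk\leq2$. For $rk>2$, we have $p(a_0)=(1-\frac1{rk})^k<e^{-1/r}$ and
$$\ell_1(1/a_0)=1-p(a_0)-a_0p'(a_0)=1-2p(a_0).$$
If this is positive, then $1/a_0>a_1$, so $\beta^*=a_0$. Now apply Theorem \ref{thm:threshold}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Jia}]
Here $g(t)=r\sigma(rt-\ln k)(1-\sigma(rt-\ln k))$ is log-concave, and $g(t)/g(-t)=(1+ke^{rt})^2/(k+e^{rt})^2>1$ for $t>0$. The elasticities of $z_0$ and $z_1$ are $rk/(\theta^r+k)$ and $r/(1+k\theta^r)$. So $a_0^r=k(r-1)^+$ and $a_1^r=(r-1)^+/k$. Thus $a_0\leq1$ if and only if $r\leq1+1/k$, and $\beta^*=a_0$ when $r\leq2$.

When $r>2$, we have $a_0a_1>1$. At $\beta=k^{1/r}$, we have $p(\beta y)=y^r/(1+y^r)$, so \eqref{eq:1}--\eqref{eq:2} are symmetric in the two players. By uniqueness $w_0(\beta)=\frac12$, and so $\beta^*=k^{1/r}$. Now apply Theorem \ref{thm:threshold}.
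\end{proof}

\section{Proofs for Section 4 (Difference-form contest success functions)}

\begin{proof}[Proof of Theorem \ref{thm:eqdiff}]
Efforts above $\sqrt{2V_1}$ are worse than zero effort, so an equilibrium exists by Glicksberg's theorem. The derivative $z_q'(\theta)=(1-q)p'(\theta)+qp'(-\theta)$ is positive and $(1/V_2)$-Lipschitz. So zero effort is never a best reply, and the first-order conditions hold on the supports. Averaging them gives $\E X_i=V_i\,\E z_q'(X_1-X_2)$ for $i=1,2$.

The contest has the same equilibria as the zero-sum game in which player 1 receives
$$z_q(x_1-x_2)-\frac{x_1^2}{2V_1}+\frac{x_2^2}{2V_2}.$$
Its equilibria are therefore interchangeable, so the common value $e_q$ of $\E X_1/V_1$ and $\E X_2/V_2$ is the same in all of them. It is continuous in $q$ because limits of equilibria are equilibria. The zero-sum payoff is convex in $x_2$, so the mean of an optimal strategy of player 2 is also optimal.
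\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
If $V_1=V_2$, both payoffs are concave, and $x_i=V_ip'(0)$ solves the first-order conditions for every $q$.

Let $V_1>V_2$, and take an equilibrium with $x_2=V_2e_q$. The lead $X_1-V_2e_q$ has mean $(V_1-V_2)e_q>0$. Its support $S_q$ lies in $(-V_2e_q,\infty)$ and consists of maximizers of
$$F_q(t)=V_1z_q(t)-(t+V_2e_q)^2/2.$$
These are maximizers over all of $\mathbb R$, since $F_q$ is increasing on $(-\infty,-V_2e_q]$. If $t$ maximizes $F_q$ and $t'$ maximizes $F_{q'}$, adding the two optimality conditions gives
\begin{equation}\label{eq:rp}
V_1(q'-q)\big(p_0(t')-p_0(t)\big)\geq V_2(e_{q'}-e_q)(t'-t).
\end{equation}

Suppose $q<q'$ and $e_{q'}\geq e_q$. Choose $t\in S_q$ and $t'\in S_{q'}$ with
$$t\leq(V_1-V_2)e_q\leq(V_1-V_2)e_{q'}\leq t'.$$
Under (i), $t>-V_2e_q\geq-t'$. Under (ii), since $p_0$ is maximized at $0$, we have $F_q(s)\leq F_q(0)+\kappa s$ for all $s$, where $\kappa=V_1p'(0)-V_2e_q$. If $t<0$, then $F_q$ has maximizers of both signs, which forces $\kappa=0$. Then $0$ is a maximizer too, and we replace $t$ by $0$. Under either condition we thus have $-t'<t\leq t'$.

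If $t<t'$, the left side of \eqref{eq:rp} is negative and the right side is nonnegative. If $t=t'$, then $t>0$, and the two first-order conditions give $V_2(e_{q'}-e_q)=V_1(q'-q)p_0'(t)<0$. Both are contradictions, so $e_{q'}<e_q$.

For the last claim, let $v=V_1/V_2\in(1,2)$. Choose $t_-$ and $t_+$ with $v-1<t_+<-t_-<1$, and put $\omega(t)=(t-t_-)^2(t-t_+)^2$. On $[t_-,1]$, let
$$g(t)=\big(t+1-\delta\omega'(t)\big)/v,$$
with $\delta>0$ so small that $0<g'<1$ there. Extend $g$ by $g(t_-)e^{t-t_-}$ for $t<t_-$ and by $g(1)e^{-(t-1)/2}$ for $t>1$. Then $g$ is positive, integrable and $1$-Lipschitz, and $g(t)>g(-t)$ for $t>0$. The function $vg(t)-t-1$ is positive for $t<t_-$, equals $-\delta\omega'(t)$ on $[t_-,1]$, and is negative for $t>1$. So its primitive is maximized exactly at $t_-$ and $t_+$.

Let $p(\theta)=(\varepsilon^2/V_2)\int_{-\infty}^{\theta/\varepsilon}g$, with $\varepsilon>0$ chosen so that $p(\infty)=1$. Assumptions \ref{ass:diff} and \ref{ass:tie2} hold. Under $q=0$ and against $x_2=\varepsilon$, the optimal leads of player 1 are $\varepsilon t_-$ and $\varepsilon t_+$. Let him mix between them with mean $\varepsilon(v-1)$. Then $V_2\E p'(X_1-\varepsilon)=\varepsilon$, so $\varepsilon$ is a best reply for player 2. Hence $e_0=\varepsilon/V_2$.

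As $q'\downarrow0$, we have $e_{q'}\to e_0$, so $S_{q'}$ lies in a shrinking neighborhood of $\{\varepsilon t_-,\varepsilon t_+\}$. The mean lead tends to $\varepsilon(v-1)<\varepsilon t_+$, so $S_{q'}$ contains a point $t'$ near $\varepsilon t_-$. Apply \eqref{eq:rp} with $q=0$ and $t=\varepsilon t_+$. Its left side is negative because $|t'|>t$. Since $t'<t$, we get $e_{q'}>e_0$.
\end{proof}

\section{Proofs for Section 5 (Discussion)}

\begin{proof}[Proof of Lemma \ref{lem:decisive}]
We have $\ell_0(1)\leq\ell_1(1)=1-p(1)-p'(1)\leq0$. Each $\ell_j$ is nonpositive up to $b_j$ and nondecreasing afterwards, so both are nonpositive on $(0,1]$. Thus $z_q(\theta)\leq\theta z_q'(\theta)$ for all $q$ and all $\theta\in(0,1]$.

Suppose both players have positive payoffs. Then neither has an atom at zero, so efforts near zero earn almost nothing. The lowest points $m_1,m_2$ of the supports of $X_1,X_2$ are therefore positive. Exchanging the players if necessary, let $m_1\leq m_2$, so that $\Theta=m_1/X_2\in(0,1]$. The first-order condition at $m_1$ is $m_1/V_1=\E[\Theta z_q'(\Theta)]$. Hence $u_1=\E[z_q(\Theta)-\Theta z_q'(\Theta)]\leq0$, a contradiction. By \eqref{eq:rents}, $e_q=\min\{w_q,1-w_q\}$.

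By \eqref{eq:stable} and \eqref{eq:wq}, $w_q$ is continuous and strictly increasing in $q$. If $1\leq\beta<\beta^*$, then
$$w_0(\beta)<w_0(\beta^*)=e_0(\beta^*)\leq\tfrac12=w_{1/2}(1)\leq w_{1/2}(\beta).$$
So exactly one rule has $w_q=\frac12$, and it lies in $(0,\frac12]$. It yields $e_q=\frac12$, and every other rule yields less. When $\beta=1$, the rule $q=\frac12$ has this property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:counter}]
For $\theta\geq1$, let $K(\theta)=8(1-3/\theta)^+$ and $S(\theta)=1-1/\theta$. Extend them by $K(1/\theta)=-K(\theta)$ and $S(1/\theta)=-S(\theta)$. Given $\beta>1$, let
$$p(\theta)=\tfrac12+\tfrac1{34}\big[K(\theta/\beta)+S(\theta/\beta)+K(\beta\theta)\big].$$
Then $34p_0(\theta)=S(\beta\theta)-S(\theta/\beta)$. Since $\theta S'(\theta)=\min\{\theta,1/\theta\}$, Assumption \ref{ass:tie} holds. Put $J_0=K+S$ and $J_1=K$. For all $\theta$, we have $0\leq8-K(\theta)\leq24/\theta$ and $0\leq1-S(\theta)\leq1/\theta$. So for $j\in\{0,1\}$ and $C_j=25+j$,
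\begin{equation}\label{eq:approx}
C_j+J_j(y)-\frac{25}{\beta^2y}\leq34z_j(\beta y)\leq C_j+J_j(y).
\end{equation}

Let $Z_0=1$ and $\mu_0=1$. Let $Z_1$ equal $\frac35$ with probability $\frac56$ and $3$ otherwise, and let $\mu_1=\frac43$. Both variables have mean one. We claim that
\begin{equation}\label{eq:limit}
\E J_j(y/Z_j)\leq\mu_j(y-1)\qquad\text{for all }y\geq0.
\end{equation}
For $j=0$ and $y\leq3$, this follows from $K(y)\leq0$ and $S(y)\leq y-1$. For $j=0$ and $y\geq3$, it reads $10\leq y+25/y$, which is true. For $j=1$, put $x=5y/3$, so that the claim is $5K(x)+K(x/5)\leq24x/5-8$.
\begin{itemize}
\item For $x\leq3$, we have $K(x)\leq0$ and $K(x/5)=-8(1-3x/5)^+\leq24x/5-8$.
\item For $3\leq x\leq15$, we have $K(x/5)=0$, and the claim reduces to $10\leq x+25/x$.
\item For $x\geq15$, the left side is at most $48$ and the right side is at least $64$.
\end{itemize}

In an equilibrium under $q=j$, put $y=\alpha Z_j$ in \eqref{eq:2} and in \eqref{eq:1}. By \eqref{eq:approx}, \eqref{eq:limit} and $\E[1/Z_j]\leq2$,
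\begin{align*}
34\big(w_j+(1-\alpha)e_j\big)&\leq C_j+\mu_j(1/\alpha-1),\\
34\big(w_j-(1-\alpha)e_j\big)&\geq C_j-\mu_j(1/\alpha-1)-50/(\alpha\beta^2).
\end{align*}
So $(1-\alpha)(34\alpha e_j-\mu_j)\leq25/\beta^2$ for every $\alpha>0$. Taking $\alpha=1\pm1/\beta$ shows that $34e_j\to\mu_j$ as $\beta\to\infty$. Hence $R(1)/R(0)\to\frac43$.

So far we have used only the proof of Theorem \ref{thm:eq}, which does not need $p$ to be differentiable. To meet our standing assumptions, round off the two kinks of $K$, keeping it nondecreasing and keeping $K(1/\theta)=-K(\theta)$. This leaves $p_0$ unchanged. By \eqref{eq:stable}, it changes $e_0$ and $e_1$ by as little as we like.
\end{proof}

\end{document}
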